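\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\numberwithin{equation}{section}

\DeclareMathOperator{\trop}{B}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\codim}{codim}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defthm}[theorem]{Definition and Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{convention}[theorem]{Convention}

\begin{document}

\title{Cutting out the diagonal of a matroid variety by sorting coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fran\c{c}ois and Rau that the diagonal
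of a matroid variety is cut out by rational functions, and that these
functions define an intersection product of tropical cycles with the usual
properties. The proof rests on sorting the coordinates of the maximum of two
points. It uses no matroid quotients, modifications, local irreducibility or
recession fans. The extension to smooth tropical varieties is included.
\end{abstract}

\maketitle

\section{Introduction}

The chains of flats of a loopfree matroid $M$ of rank $r$ form an
$r$-dimensional tropical fan $\trop(M)$, called a \emph{matroid variety} or
Bergman fan \cite{AK}. Smooth tropical varieties are glued from such fans, so
their intersection theory depends on being able to multiply two cycles in
$\trop(M)$. Fran\c{c}ois and Rau showed that the diagonal of
$\trop(M)\times\trop(M)$ is cut out by $r$ rational functions
\cite[corollary 4.2]{FR}, and that this gives a commutative and associative
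product of cycles, supported on the set-theoretic intersection and with unit
$\trop(M)$ \cite[theorem 4.5]{FR}. The purpose of this note is to prove both
statements directly from the basic rules for intersecting with a rational
function.

The method of the diagonal was used by Allermann and Rau for $\R^n$
\cite[section 9]{AR} and by Allermann for uniform matroids \cite{All}. In
\cite{FR} the diagonal is joined to $\trop(M\oplus M)$ by a chain of elementary
matroid quotients, and each step is identified with the divisor of a tropical
modification. Two further arguments are then needed. The support of a product is
controlled by the local irreducibility of all members of the chain, and the unit
is obtained from irreducible cycles and recession fans. The same chain of
quotients underlies the later variant in \cite[section 2]{Rau}. Shaw's earlier
construction \cite{Sha}, which gives the same product
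\cite[theorem 8.10]{FR}, is a recursion along modifications. The product is also
related to piecewise polynomials \cite{Est,Fra}, and it can be recovered from
the duality between cycles and cocycles, which Gross and Shokrieh deduce from
Poincar\'e duality for Chow rings \cite{GS}.

We use the functions
\[
  \psi_i(x,y)=\min_{I}\ \max_{e\in I}\ \max\{x_e,y_e\},\qquad i=1,\ldots,r,
\]
where $I$ runs through the independent sets with $i$ elements. What matters is
that $\psi_1\le\ldots\le\psi_r$, and that on $\trop(M)\times\trop(M)$ each of
the numbers $\max\{x_e,y_e\}$ occurs in this list. This alone forces the
intersection of $\psi_1,\ldots,\psi_r$ with \emph{any} cycle in
$\trop(M)\times\trop(M)$ to lie on the diagonal, and we never have to determine
the intermediate cycles. The weight of the diagonal can then be read off at a
general point, where $\trop(M)$ is a vector space.

Section 2 collects the definitions and rules that we use. In section 3 we cut
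out the diagonal, both by the functions above and by those of \cite{FR}. In
section 4 we establish the properties of the product; here the unit comes from
computing one push-forward in two ways. Section 5 passes to quotients by
lineality spaces and to smooth varieties. We do not revisit the applications
to moduli spaces, pull-backs and rational equivalence given in \cite{FR}.

As far as we know, the sorting condition of definition \ref{sorting} and the
proofs of lemmas \ref{support} and \ref{unit} are new. Several related ideas are
not. That $\trop(M)$ is closed under coordinatewise maxima is its tropical
convexity \cite{DS,Ham}. The $\psi_i$ are the weights of a greedy basis, and
such weights appear in \cite{BEST} as Chern roots of tautological classes.
Bounding the support inductively and fixing the weight afterwards is the plan of
\cite[lemma 1.4 and theorem 1.7]{All}, there for the diagonal of $\R^n$. The
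formal deductions after lemma \ref{unit} follow the pattern of
\cite{AR,All,FR}. They are written out, and no result of \cite{FR} is used.

\begin{convention}
Throughout, $M$ is a loopfree matroid of rank $r\geq 1$ on $E=\{1,\ldots,n\}$
with rank function $\rk$, and $X:=\trop(M)$.
\end{convention}

\section{Preliminaries}

We use the language of \cite{AR}. A \emph{cycle} $Z$ in $\R^n$ is a finite,
pure-dimensional, rational polyhedral complex with balanced integer weights,
taken up to refinement. Its support $|Z|$ is the union of the facets of non-zero
weight, and a cycle \emph{in} $Z$ is a cycle whose support lies in $|Z|$. A
\emph{rational function} is a continuous, piecewise integer affine function. A
\emph{Cartier divisor} is given locally by rational functions, up to integer
affine ones. The divisor $\varphi\cdot Z$ and the push-forward $f_*Z$ along an
integer affine map obey the following rules, for arbitrary cycles $Z,Z'$.

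\begin{itemize}
\item[(R1)] The divisor $\varphi\cdot Z$ is a cycle in $Z$ of codimension one.
  It is additive in $\varphi$ and in $Z$, and it is computed locally from $Z$
  and the restriction of $\varphi$ to $|Z|$. It vanishes on an open set $O$ if
  $\varphi$ agrees with an integer affine function on $|Z|\cap O$
  \cite[sections 3 and 6]{AR}.
\item[(R2)] We have
  $\varphi\cdot(\varphi'\cdot Z)=\varphi'\cdot(\varphi\cdot Z)$
  \cite[propositions 3.7 and 6.7]{AR}.
\item[(R3)] Push-forward is additive and functorial, and
  $f_*(f^*\varphi\cdot Z)=\varphi\cdot f_*Z$
  \cite[section 7, in particular proposition 7.7]{AR}.
\item[(R4)] If $\varphi$ depends only on the first factor, then
  $\varphi\cdot(Z\times Z')=(\varphi\cdot Z)\times Z'$ \cite[lemma 9.6]{AR}.
  Likewise $(f\times\id)_*(Z\times Z')=f_*Z\times Z'$, by the definition of
  push-forward.
\end{itemize}

We write $\delta(x)=(x,x)$ and $\pi(x,y)=x$, and we set $\Delta_C:=\delta_*C$.
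Thus the cycles supported on the diagonal are exactly the $\Delta_C$, and
$\pi_*\Delta_C=C$. A product of rational functions always stands for the
operation of intersecting with them one after the other.

\begin{example}[cf.\ {\cite[lemma 9.4]{AR}}]
Let $\mu:=\max\{x_1,y_1\}\cdots\max\{x_n,y_n\}$. Then every cycle $C$ in $\R^n$
satisfies
\begin{equation}\label{flat}
  \mu\cdot(C\times\R^n)=\Delta_C.
\end{equation}
Indeed, in the coordinates $x$ and $v=y-x$ the cycle is still $C\times\R^n$ and
the functions are $x_e+\max\{0,v_e\}$. By (R1) and (R4) they cut out
$C\times\{0\}$.
\end{example}

For $F\subseteq E$ let $V_F\in\R^n$ have entries $-1$ on $F$ and $0$ elsewhere.
The \emph{matroid variety} $\trop(M)$ is the $r$-dimensional cycle formed by the
cones
\[
  \R_{\geq0}V_{F_1}+\ldots+\R_{\geq0}V_{F_{p-1}}+\R V_E,
\]
one for each chain of flats
$\emptyset=F_0\subsetneq F_1\subsetneq\ldots\subsetneq F_p=E$, with weight $1$
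on all facets. This fan structure is called the \emph{fine subdivision}
\cite{AK}. We describe the support by the sublevel sets
$F_t(x):=\{e\in E: x_e\le t\}$:
\begin{equation}\label{levels}
  x\in|\trop(M)|\quad\Longleftrightarrow\quad
  F_t(x)\text{ is a flat for every }t\in\R.
\end{equation}
In one direction, the sublevel sets of a point in the above cone belong to the
chain. In the other, if $t_1<\ldots<t_p$ are the distinct coordinates of $x$,
then $x=\sum_{j<p}(t_{j+1}-t_j)V_{F_{t_j}(x)}-t_pV_E$.

The flats of $M\oplus N$ are the disjoint unions of a flat of $M$ and a flat of
$N$. Hence \eqref{levels} gives $\trop(M)\times\trop(N)=\trop(M\oplus N)$, and
products of matroid varieties are again matroid varieties.

\section{Sorting functions and the diagonal}

We begin with the one property of the functions that enters the argument.

\begin{definition}\label{sorting}
Rational functions $\psi_1,\ldots,\psi_r$ on $\R^n\times\R^n$ are called
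\emph{sorting functions} for $X$ if at every point $(x,y)\in|X|\times|X|$ we
have
\[
  \psi_1\le\ldots\le\psi_r
  \qquad\text{and}\qquad
  \max\{x_e,y_e\}\in\{\psi_1,\ldots,\psi_r\}\quad\text{for all }e\in E.
\]
\end{definition}

\begin{lemma}\label{existence}
The functions
\[
  \psi_i(x,y):=\min\{t:\rk(F_t(x)\cap F_t(y))\geq i\},\qquad i=1,\ldots,r,
\]
are sorting functions for $X$.
\end{lemma}

\begin{proof}
A set has rank at least $i$ if and only if it contains an independent set with
$i$ elements. So these are the functions of the introduction; in particular they
are rational. Clearly they increase with $i$. Let $x,y\in|X|$ and
$t=\max\{x_e,y_e\}$. The flat $F_t(x)\cap F_t(y)$ contains $e$; let $i$ be its
rank. For $s<t$ its subflat $F_s(x)\cap F_s(y)$ does not contain $e$, and so has
rank less than $i$. Thus $t=\psi_i(x,y)$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{support}
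Let $\psi_1,\ldots,\psi_r$ be sorting functions for $X$ and let $Z$ be any cycle
in $X\times X$. Then $\psi_1\cdots\psi_r\cdot Z$ is supported on the diagonal.
\end{lemma}

\begin{proof}
Put $Z_r:=Z$ and $Z_{k-1}:=\psi_k\cdot Z_k$. Fix $e\in E$ and consider the open
sets
\[
  O_k:=\{(x,y): x_e>y_e\text{ and }x_e>\psi_k(x,y)\},\qquad k=0,\ldots,r,
\]
where $\psi_0:=-\infty$. We show by descending induction that $|Z_k|$ does not
meet $O_k$. This holds for $k=r$, because $x_e\le\psi_r$ on $|X|\times|X|$.

Suppose that it holds for some $k\geq1$. Then on $|Z_k|\cap O_{k-1}$ we have
\[
  \psi_{k-1}<x_e\le\psi_k.
\]
But there $x_e=\max\{x_e,y_e\}$ is one of the numbers
$\psi_1\le\ldots\le\psi_r$, so $x_e=\psi_k$. Hence $\psi_k$ agrees with a linear
function on $|Z_k|\cap O_{k-1}$, and $Z_{k-1}$ vanishes on $O_{k-1}$ by (R1).

The case $k=0$ says that $x_e\le y_e$ on $|Z_0|$. Exchanging the roles of $x_e$
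and $y_e$ gives the opposite inequality.
\end{proof}

\begin{theorem}\label{diagonal}
Any sorting functions $\psi_1,\ldots,\psi_r$ for $X$ cut out the diagonal:
\[
  \psi_1\cdots\psi_r\cdot(X\times X)=\Delta_X.
\]
\end{theorem}

\begin{proof}
By lemma \ref{support} both sides are $r$-dimensional cycles in $\Delta_X$. It
is therefore enough to compare them near $(p,p)$, where $p$ lies in the relative
interior of a facet of $X$. Let $F_0\subsetneq\ldots\subsetneq F_r$ be the chain
of this facet and choose $b_i\in F_i\setminus F_{i-1}$. Near $p$, the cycle $X$
is the space of vectors which are constant on each $F_i\setminus F_{i-1}$. The
coordinates $x_{b_1},\ldots,x_{b_r}$ identify this space with $\R^r$ and its
lattice with $\Z^r$.

Since $p_{b_1}<\ldots<p_{b_r}$, the $r$ numbers $\max\{x_{b_i},y_{b_i}\}$ are
strictly increasing near $(p,p)$. On $|X|\times|X|$ they all occur among
$\psi_1\le\ldots\le\psi_r$, so $\psi_i=\max\{x_{b_i},y_{b_i}\}$ there. The claim
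is now equation \eqref{flat} for the cycle $\R^r$ in $\R^r$.
\end{proof}

The statement in \cite[corollary 4.2]{FR} names specific functions. They are
not needed to construct the product, but the theorem covers them too. For
$A,B\subseteq E$ put
\[
  d(A,B):=\rk(A)+\rk(B)-\rk(A\cup B).
\]

\begin{corollary}\label{frfunctions}
For $i=1,\ldots,r$ let $\varphi_i$ be linear on the cones of the fine
subdivision of $\trop(M\oplus M)=X\times X$, with values
\[
  \varphi_i(V_A,V_B)=
  \begin{cases}-1&\text{if }d(A,B)\geq i,\\ 0&\text{otherwise}\end{cases}
\]
for flats $A,B$ of $M$. Then
$\varphi_1\cdots\varphi_r\cdot(X\times X)=\Delta_X$.
\end{corollary}

\begin{proof}
By submodularity $d$ is weakly increasing in each argument, from
$d(\emptyset,\emptyset)=0$ to $d(E,E)=r$. Hence
\[
  \min\{t: d(F_t(x),F_t(y))\geq i\}
\]
equals one fixed coordinate on each closed cone given by an ordering of the $2n$
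coordinates. It takes the prescribed values at the points $(V_A,V_B)$, so it is
a rational function which extends $\varphi_i$ to $\R^n\times\R^n$. We check that
these extensions are sorting functions. They increase with $i$. Let $x,y\in|X|$
and, say, $t=x_e\geq y_e$. For $s<t$ the element $e$ lies in $F_t(y)$ but not in
the flat $F_s(x)$, so
\[
  d(F_s(x),F_s(y))\le d(F_s(x),F_t(y))
  <d(F_s(x)\cup\{e\},F_t(y))\le d(F_t(x),F_t(y)).
\]
Thus $t=\varphi_i(x,y)$ for $i=d(F_t(x),F_t(y))$.
\end{proof}

\section{Intersecting cycles on matroid varieties}

From now on $\Psi:=\psi_1\cdots\psi_r$ denotes the product of the functions of
lemma \ref{existence}. Corollary \ref{independent} will show that this choice
does not matter.

\begin{definition}\label{product}
The \emph{intersection product} of two cycles $C,D$ in $X$ is the cycle
$C\cdot D:=\pi_*(\Psi\cdot(C\times D))$, of dimension $\dim C+\dim D-r$. By
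lemma \ref{support} it is characterised by
\begin{equation}\label{char}
  \Psi\cdot(C\times D)=\Delta_{C\cdot D}.
\end{equation}
\end{definition}

To see that $X$ is a unit, we allow $C$ to be any cycle in the ambient space.
The case $C=\R^n$ then determines all others. On a threefold product with
coordinates $(x,y,z)$, we write $\Psi(y,z)$, $\mu(x,y)$ and so on to indicate
the factors on which the functions depend.

\begin{lemma}\label{unit}
Every cycle $C$ in $\R^n$ satisfies $\pi_*(\Psi\cdot(C\times X))=C$.
\end{lemma}

\begin{proof}
Denote the left hand side by $T(C)$. As $T(\R^n)$ is an $n$-dimensional cycle in
$\R^n$, balancing gives $T(\R^n)=m\,\R^n$ for an integer $m$. We push the cycle
\[
  W:=\mu(x,y)\cdot\Psi(y,z)\cdot(C\times\R^n\times X)
\]
forward along $\rho(x,y,z)=(x,y)$, using (R2)--(R4) and equation \eqref{flat}.
If we intersect with $\Psi$ first, we find
\[
  \rho_*W=\mu\cdot(C\times T(\R^n))=m\,\Delta_C.
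\]
If we intersect with $\mu$ first, we find
\[
  W=\Psi(y,z)\cdot(\Delta_C\times X)=(\delta\times\id)_*(\Psi\cdot(C\times X)),
\]
and $\rho\circ(\delta\times\id)=\delta\circ\pi$ gives $\rho_*W=\Delta_{T(C)}$.
Hence $T(C)=m\,C$ for all $C$. Finally $T(X)=X$ by theorem \ref{diagonal}, so
$m=1$.
\end{proof}

\begin{theorem}\label{properties}
Let $C,D,G$ be cycles in $X$.
\begin{enumerate}
\item $|C\cdot D|\subseteq|C|\cap|D|$.
\item The product of two fans is a fan.
\item $(\varphi\cdot C)\cdot D=\varphi\cdot(C\cdot D)$ for every Cartier divisor
  $\varphi$ on $C$.
\item $C\cdot X=C$.
\item $C\cdot D=D\cdot C$.
\item If $C=\chi_1\cdots\chi_s\cdot X$, then
  $C\cdot D=\chi_1\cdots\chi_s\cdot D$.
\item $(C\cdot D)\cdot G=C\cdot(D\cdot G)$.
\item $(C+D)\cdot G=C\cdot G+D\cdot G$.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (1) and (8) follow from \eqref{char} and (R1). The $\psi_i$ are linear on
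the cones of a fan and symmetric in $x$ and $y$, which gives (2) and (5). Part
(4) is lemma \ref{unit}. For (3), the rules (R2)--(R4) give
\[
  \Psi\cdot((\varphi\cdot C)\times D)=\pi^*\varphi\cdot\Psi\cdot(C\times D)
  =\pi^*\varphi\cdot\Delta_{C\cdot D}=\Delta_{\varphi\cdot(C\cdot D)}.
\]
Part (6) follows from (3), (4) and (5). For (7) we compute
\[
  \Psi(y,z)\cdot\Psi(x,y)\cdot(C\times D\times G)
  =\Psi(y,z)\cdot(\Delta_{C\cdot D}\times G)
  =(\delta\times\id)_*\Delta_{(C\cdot D)\cdot G}.
\]
This is the image of $(C\cdot D)\cdot G$ under the embedding $x\mapsto(x,x,x)$.
Intersecting in the other order yields the image of $C\cdot(D\cdot G)$, and the
two agree by (R2).
\end{proof}

\begin{corollary}\label{independent}
Let $\chi_1,\ldots,\chi_r$ be rational functions on $X\times X$ which cut out
$\Delta_X$. Then
\[
  \chi_1\cdots\chi_r\cdot(C\times D)=\Delta_{C\cdot D}
\]
for all cycles $C,D$ in $X$. In particular, by corollary \ref{frfunctions}, the
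product coincides with that of \cite[definition 4.3]{FR}.
\end{corollary}

\begin{proof}
Apply theorem \ref{properties} (6) on the matroid variety $X\times X$. It shows
that $\chi_1\cdots\chi_r\cdot(C\times D)$ and $\Psi\cdot(C\times D)$ are both
equal to $\Delta_X\cdot(C\times D)$.
\end{proof}

\begin{corollary}\label{cross}
For $j=1,2$ let $C_j,D_j$ be cycles in a matroid variety $X_j$. Then
\[
  (C_1\times C_2)\cdot(D_1\times D_2)=(C_1\cdot D_1)\times(C_2\cdot D_2).
\]
\end{corollary}

\begin{proof}
By (R4), the functions for $X_1$ together with those for $X_2$ cut out the
diagonal of $X_1\times X_2$. By corollary \ref{independent} we may compute the
left hand side with them, and (R4) turns it into the right hand side.
\end{proof}

\section{Locality and smooth varieties}

Let $U$ be an open subset of $|X|$. Cycles in $U$ are defined as before, with
polyhedra in $|X|$ replaced by their intersections with $U$. Near any point of
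$U$, such a cycle agrees with a cycle in $\R^n$, namely a translate of its star.
By an \emph{isomorphism} we mean a homeomorphism which, like its inverse, is
locally given by integer affine maps.

\begin{lemma}\label{local}
Equation \eqref{char} defines a product of cycles in $U$ which commutes with
restriction to smaller open sets. Parts (1) and (3)--(8) of theorem
\ref{properties}, as well as corollaries \ref{independent} and \ref{cross}, hold
for open subsets of matroid varieties. Every isomorphism between two such open
sets preserves the product.
\end{lemma}

\begin{proof}
The proof of lemma \ref{support} is local, so it applies to cycles in any open
subset of $|X|\times|X|$. This gives the first statement.

To prove $C\cdot U=C$ near $p\in U$, choose a cycle $C'$ in $\R^n$ which agrees
with $C$ on an open neighbourhood $O\subseteq\R^n$ of $p$. On $O\times\R^n$ the
cycle $C'\times X$ lies in $X\times X$, so there $\Psi\cdot(C'\times X)$ is
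supported on the diagonal. Its push-forward along $\pi$ is $C'$ by lemma
\ref{unit}. Hence it equals $\Delta_{C'}$ on $O\times\R^n$, as required.

The proofs of the other properties and of the two corollaries push cycles
forward only along diagonal embeddings, and they apply unchanged. Finally, an
isomorphism carries functions cutting out one diagonal to functions cutting out
the other, so it preserves the product by corollary \ref{independent}.
\end{proof}

As in \cite[definition 6.1]{FR}, a \emph{smooth tropical variety} $Y$ is a space
with charts onto open subsets of quotients $\trop(M)/L$ and with integer affine
transition maps. Here $L$ is a rational subspace whose translations preserve
$\trop(M)$, and both $M$ and $L$ may depend on the chart. Cycles in $Y$ are given
by compatible cycles in the charts. Splitting the lattice gives
$\trop(M)\cong\trop(M)/L\times\R^{\dim L}$. Hence $Y$ is covered by open sets
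$U$ with the following property:
\begin{equation}\label{chart}
  U\times\R^k\text{ is isomorphic to an open subset of a matroid variety}
\end{equation}
for some $k\geq0$. For such $U$ and $k$, lemma \ref{local} provides a product on
$U\times\R^k$ which does not depend on the isomorphism. This is all we need to
recover \cite[definition and theorem 6.4]{FR}.

\begin{defthm}\label{smooth}
Let $C,D$ be cycles in a smooth tropical variety $Y$. There is a unique cycle
$C\cdot D$ in $Y$ such that
\[
  (C\cdot D)|_U\times\R^k=(C|_U\times\R^k)\cdot(D|_U\times\R^k)
\]
whenever $U$ and $k$ satisfy \eqref{chart}. If it is non-zero, its codimension is
$\codim C+\codim D$. Parts (1) and (3)--(8) of theorem \ref{properties} and
corollary \ref{cross} hold for smooth tropical varieties.
\end{defthm}

\begin{proof}
Translations by vectors in $\R^k$ are automorphisms of $U\times\R^k$ which
preserve both factors on the right hand side. By lemma \ref{local} they preserve
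the product, which is therefore of the form $P_U\times\R^k$ for a unique cycle
$P_U$ in $U$. The line $\R$ is a matroid variety with $\R\cdot\R=\R$. So if $k$
satisfies \eqref{chart}, then $k+1$ does too, and it gives the same $P_U$ by
corollary \ref{cross}. Thus $P_U$ does not depend on $k$. As it commutes with
restriction, the cycles $P_U$ glue to a cycle $C\cdot D$.

The asserted properties are local, and they hold on $U\times\R^k$ by lemma
\ref{local}. They pass to $U$ because $C\mapsto C\times\R^k$ is injective and
additive, preserves codimension, and is compatible with supports, Cartier
divisors and cartesian products.
\end{proof}

\begin{thebibliography}{BEST}

\bibitem[All]{All} L.~Allermann, \emph{Tropical intersection products on smooth
varieties}, J. Eur. Math. Soc. \textbf{14} (2012), 107--126; arXiv:0904.2693.

\bibitem[AR]{AR} L.~Allermann and J.~Rau, \emph{First steps in tropical
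intersection theory}, Math. Z. \textbf{264} (2010), 633--670; arXiv:0709.3705.

\bibitem[AK]{AK} F.~Ardila and C.~Klivans, \emph{The Bergman complex of a
matroid and phylogenetic trees}, J. Combin. Theory Ser. B \textbf{96} (2006),
38--49; arXiv:math/0311370.

\bibitem[BEST]{BEST} A.~Berget, C.~Eur, H.~Spink and D.~Tseng,
\emph{Tautological classes of matroids}, Invent. Math. \textbf{233} (2023);
arXiv:2103.08021.

\bibitem[DS]{DS} M.~Develin and B.~Sturmfels, \emph{Tropical convexity}, Doc.
Math. \textbf{9} (2004), 1--27; arXiv:math/0308254.

\bibitem[Est]{Est} A.~Esterov, \emph{Tropical varieties with polynomial weights
and corner loci of piecewise polynomials}, Mosc. Math. J. \textbf{12} (2012);
arXiv:1012.5800.

\bibitem[Fra]{Fra} G.~Fran\c{c}ois, \emph{Cocycles on tropical varieties via
piecewise polynomials}, Proc. Amer. Math. Soc. \textbf{141} (2013);
arXiv:1102.4783.

\bibitem[FR]{FR} G.~Fran\c{c}ois and J.~Rau, \emph{The diagonal of tropical
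matroid varieties and cycle intersections}, Collect. Math. \textbf{64} (2013),
185--210; arXiv:1012.3260.

\bibitem[GS]{GS} A.~Gross and F.~Shokrieh, \emph{Cycles, cocycles, and duality
on tropical manifolds}, Proc. Amer. Math. Soc. \textbf{149} (2021);
arXiv:1910.04805.

\bibitem[Ham]{Ham} S.~Hampe, \emph{Tropical linear spaces and tropical
convexity}, Electron. J. Combin. \textbf{22} (2015); arXiv:1505.02045.

\bibitem[Rau]{Rau} J.~Rau, \emph{The tropical Poincar\'e--Hopf theorem},
J. Combin. Theory Ser. A \textbf{196} (2023); arXiv:2007.11642.

\bibitem[Sha]{Sha} K.~Shaw, \emph{A tropical intersection product in matroidal
fans}, SIAM J. Discrete Math. \textbf{27} (2013), 459--491; arXiv:1010.3967.

\end{thebibliography}

\end{document}
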